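\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Two Stored Items Are Necessary and Sufficient\\ for Optimal Ordinal $k$-Secretary Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{$k$-secretary problem}, $n$ items are revealed in uniformly random order. An algorithm may accept $k$ of them on arrival and wants a large total value. The optimal competitive ratio is $1-\Theta(1/\sqrt k)$. The best ordinal algorithm uses the rank of each item among its predecessors, and the most economical ordinal algorithm known to reach $1-O(1/\sqrt k)$ needs $O(\log k)$ words of memory.

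We determine how many items an ordinal algorithm has to store. The answer is two. We give a deterministic algorithm with ratio $1-O(1/\sqrt k)$ that keeps two items and a constant number of counters. Two items also suffice for the optimal leading constant: for every $\varepsilon>0$, all large $k$ and all $n\ge k^2$, they come within $\varepsilon/\sqrt k$ of the best ordinal algorithm with unlimited memory.

In contrast, every ordinal algorithm that stores one item has ratio at most $1-\Omega(\sqrt{\log k/k})$, even with randomization and unlimited further memory. We also show that the algorithm \textsc{single-ref} of Albers and Ladewig, whose reference item never changes, has ratio $1-\Theta(k^{-1/3})$.
\end{abstract}

\section{Introduction}

The \emph{secretary problem} asks for the best of $n$ items that are inspected one by one in random order, where each decision is final. Its optimal solution \cite{lindley,dynkin} needs very little memory. It remembers one item and accepts the first later item that beats it.

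In the \emph{$k$-secretary problem} \cite{kleinberg}, up to $k$ items may be accepted and their total value is to be maximized. The problem models the sale of $k$ identical goods to bidders who arrive online, and it is the uniform case of the recently solved matroid secretary problem \cite{singla,huang,abdi}. Most algorithms for it are \emph{ordinal}, meaning that they only compare items.

For large $k$, the simplicity of the classical rule seems to be lost. Rules built on one fixed reference item are easy to state but suboptimal, while optimal rules consult the relative ranks of many earlier items. We ask how much of the past an optimal algorithm really has to remember.

\subsection{Previous Work}

Kleinberg \cite{kleinberg} gave an algorithm with ratio $1-O(1/\sqrt k)$ and proved that no algorithm does better than $1-\Omega(1/\sqrt k)$. A direct implementation stores $\Omega(k)$ items. The same holds for the $(1/e)$-competitive algorithms of Babaioff et al.\ \cite{bikk}. Optimal ordinal algorithms were described through linear programming by Buchbinder, Jain, and Singh \cite{bjs} and by Chan, Chen, and Jiang \cite{ccj}. They use $k^2$ thresholds on time and relative rank. The latter paper also shows that numerical values help for $k=2$.

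Albers and Ladewig \cite{al} looked for simpler rules. Their algorithm \textsc{single-ref} rejects a sample and uses its $r$-th best item as the only reference. They computed its ratio for $k\le100$ and asked how the ratio and the parameters depend on $k$.

The closest work is by Qiao and Zhang \cite{qz}, who obtain ratio $1-O(1/\sqrt k)$ with $O(\log k)$ words. They reduce the problem to finding an item of rank about $k$ in a random-order stream, and solve that task with expected rank error $O(\sqrt k)$. Selection in such streams goes back to Munro and Paterson \cite{mp}. Guha and McGregor \cite{gm} reach error $\sqrt k\cdot\mathrm{polylog}(n)$ with a constant number of words. McGregor and Valiant \cite{mv} approximate the median to within $n^{1/3+o(1)}$ with a constant number of items and counters. Algorithms that update a numerical price, such as \cite{ad}, can also be compact, but they are not ordinal.

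\subsection{Our Contribution}

We show that the ordinal $k$-secretary problem requires exactly two stored items. Table~\ref{tab:results} summarizes the results.

First, we present \textsc{two-ref}. It keeps a reference item and a candidate to replace it, and it accepts the items that beat the reference. Its ratio is $1-O(1/\sqrt k)$ for all $n\ge k$ (Theorem~\ref{thm:tworef}). It is deterministic, makes at most two comparisons per item, and uses $O(1)$ words. This removes the logarithmic memory requirement of \cite{qz}, also for their selection problem.

Second, we show that additional stored items do not even improve the leading constant. For every $\varepsilon>0$, our algorithm \textsc{steer} comes within $\varepsilon/\sqrt k$ of the \emph{best} ordinal algorithm, provided that $k$ is large and $n\ge k^2$ (Theorem~\ref{thm:steer}). Besides its two items, it uses $O(1)$ counters and a read-only table whose size depends only on $\varepsilon$. The proof simulates the optimal algorithm without needing a formula for it.

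Third, one stored item is not enough. It forces a ratio of at most $1-\Omega(\sqrt{\log k/k})$, whatever else the algorithm remembers (Theorem~\ref{thm:lower}). Finally, we determine the order of the ratio and of the best sample size of \textsc{single-ref} (Proposition~\ref{prop:static}).

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Algorithm & Stored items & $1-{}$competitive ratio\\
\midrule
Kleinberg \cite{kleinberg} & $\Omega(k)$ & $O(1/\sqrt k)$\\
Qiao and Zhang \cite{qz} & $O(\log k)$ & $O(1/\sqrt k)$\\
\midrule
\textsc{two-ref} & $2$ & $O(1/\sqrt k)$\\
\textsc{steer} & $2$ & ordinal optimum${}+\varepsilon/\sqrt k$\\
any ordinal algorithm & $1$ & $\Omega(\sqrt{\log k/k})$\\
\textsc{single-ref} \cite{al} & $r$ while sampling, then $1$ & $\Theta(k^{-1/3})$\\
\bottomrule
\end{tabular}
\caption{Memory and competitive ratio. The last four bounds are proved here.}
\label{tab:results}
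\end{table}

The update of \textsc{two-ref} is a comparison-based form of stochastic approximation \cite{rm}. The idea of replacing a stored item by a nearby one while carrying along an estimate of its rank appears in \cite{mv}. The lower bound views the algorithm as searching for a coin with a prescribed bias, a setting related to \cite{ck}, and uses a change of measure.

Our results concern large $k$, and we have not optimized constants. We do not improve the known ratios for small $k$, and we do not determine the optimal ratio of algorithms that use numerical values.

\section{Preliminaries}

The items have values $v_1>\dots>v_n\ge0$, and the algorithm knows $n$ and $k\le n$. We call $v_1,\dots,v_k$ the \emph{top items} and write $\OPT$ for their sum. The \emph{competitive ratio} on $n$ items is the infimum, over all values, of the expected accepted sum divided by $\OPT$.

For an ordinal algorithm, the expected number $T$ of accepted top items does not depend on the values. We call $k-T$ its \emph{loss}.

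\subsection{Notation and Memory Model}

An \emph{$r$-register algorithm} holds at most $r$ earlier items. It learns about an arriving item only by comparing it with these. It then decides whether to accept the item and whether to store it. All other memory is counted in \emph{words} of $O(\log n)$ bits.

``Item $i$'' is the item that arrives in step $i$, and $\Top$ is the set of steps in which top items arrive. We write $x^+=\max\{x,0\}$ and $\|X\|=(\E X^2)^{1/2}$.

\subsection{Random Permutations}

We use two descriptions of the random order.

\paragraph{Quantiles.}
Let $X_1,\dots,X_n$ be independent and uniform on $[0,n]$, where a smaller number means a better item. We call $X_i$ the \emph{quantile} of item $i$. The relative order of any prefix is uniform and independent of the sorted quantiles of that prefix. The sets $G=\{i:X_i\le k\}$ and $\Top$ are nested, so
\begin{equation}\label{eq:G}
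\E|G\triangle\Top|=\E\big||G|-k\big|\le\sqrt k.
\end{equation}

\paragraph{Scaled ranks.}
Let $R_i$ be the rank of item $i$ among the first $i$ items. These ranks are independent and uniform. With independent uniform $\xi_i\in[0,1]$, the \emph{scaled ranks} $\rho_i=\frac ni(R_i-\xi_i)$ are independent and uniform on $[0,n]$.

Let $H_i$ be the number of top items among the first $i$ items, and put
\[
K_i=\frac ni H_i,\qquad g_i(u)=\E\min\{K_i,u\}.
\]
Almost surely, item $i$ is a top item if and only if $\rho_i\le K_i$. The variable $K_i$ depends only on the \emph{set} of the first $i$ items, so it is independent of $\rho_1,\dots,\rho_i$.

\begin{fact}\label{fact:g}
\begin{enumerate}
\item[(A)] $\E K_i=k$ and $\mathbf{Var}\,K_i\le kn/i$.
\item[(B)] The function $g_i$ is concave, $1$-Lipschitz and at most $k$, and $g_i\le g_{i+1}$.
\item[(C)] Let $u\in[0,n]$ be determined by $\rho_1,\dots,\rho_{i-1}$. Given these, the event $\rho_i\le u$ has probability $u/n$. The event that $\rho_i\le u$ and $i\in\Top$ has probability $g_i(u)/n$.
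\end{enumerate}
\end{fact}

Part (A) holds because $H_i$ is hypergeometric. The inequality $g_i\le g_{i+1}$ follows from $\E[K_i\mid H_{i+1}]=K_{i+1}$ and Jensen's inequality. The rest is immediate.

\section{Algorithms}

A \emph{threshold algorithm} is a deterministic ordinal algorithm of the following form. Before each step it designates an earlier item as the \emph{reference}, or no item. It \emph{marks} the arriving item if this item beats the reference, and it accepts the first $k$ marked items.

Let $q_i$ be the quantile of the reference in step $i$. If the reference is the $s$-th best of the first $i-1$ items, its \emph{level} is $u_i=ns/i$. Without a reference we put $q_i=u_i=0$. Almost surely, item $i$ is marked if and only if $X_i<q_i$, and equivalently if and only if $\rho_i\le u_i$. The $s$-th smallest of $i-1$ quantiles has mean $ns/i$, so
\begin{equation}\label{eq:level}
u_i=\E[\,q_i\mid R_1,\dots,R_{i-1}\,].
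\end{equation}

Both of our algorithms are threshold algorithms, and both move the reference by the same operation. A \emph{search of length $L$ on the better side} reads $L$ items. It keeps in the second register the worst of them that beats the reference. A search \emph{on the worse side} keeps the best of them that does not beat the reference. The item found, if there is one, is the \emph{candidate}. Marking continues during a search, with the old reference.

\begin{algorithm}[h]
\DontPrintSemicolon
Set $w=\lceil n/k\rceil$. Reject the first $w$ items and make the best of them the reference.\;
\While{items remain}{
\For{$24$ rounds of $2w$ items each}{
Let $a$ be the number of marks among the first $w$ items of the round. Put $D=an/w-k$.\;
If $|D|\ge 6n/w$, run a search of length $L=\lceil 6n/|D|\rceil-1$. Use the better side if $D>0$ and the worse side otherwise.\;
At the end of the round the candidate, if any, becomes the reference.\;
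}
Double $w$.\;
}
\caption{\textsc{two-ref}}
\end{algorithm}

The number $D$ estimates how far the quantile of the reference is from $k$. A longer search finds a closer candidate, so the choice of $L$ controls the step size. Since $6n/w\le|D|\le n$, we have $5\le L<w$, and the search fits into the round.

The second algorithm divides the input into $m=1/\delta$ blocks of $\delta n$ items. In each block it moves the reference to a level prescribed by a table. The table is constructed in Section~\ref{sec:table}. The counter $\hat s$ estimates the rank of the reference among the items seen.

\begin{algorithm}[h]
\DontPrintSemicolon
\textbf{Parameters:} $t_0\le 1/2$ and $\delta$, where $1/\delta$ and $t_0/\delta$ are positive integers; a table.\;
Run \textsc{two-ref} on the first $t_0n$ items. Keep its reference.\;
Set $\hat s=\lfloor t_0k\rfloor$. From now on, increase $\hat s$ by one at every mark.\;
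\ForEach{remaining block $j$}{
Let $i=(j-1)\delta n$. Look up the target level $U_j$, given $j$ and the number of marks so far. Put $D=\lfloor U_ji/n\rfloor-\hat s$.\;
\If{$|D|\ge k^{2/5}$}{
Add $D$ to $\hat s$.\;
Run $b=\lceil k^{1/8}\rceil$ consecutive searches of length $L=\lceil bi/|D|\rceil$. Use the worse side if $D>0$ and the better side otherwise. After each search the candidate, if any, becomes the reference.\;
}
Keep the reference until the block ends.\;
}
\caption{\textsc{steer}}
\end{algorithm}

The next two lemmas reduce the analysis to the movement of the reference. The first uses the exchange argument of \cite{al}; see also \cite{bjs}.

\begin{lemma}\label{lem:ratio}
The competitive ratio of an ordinal algorithm is at most $T/k$. For a threshold algorithm it equals $T/k$.
\end{lemma}

\begin{proof}
For the upper bound, let the top values tend to $1$ and all others to $0$.

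Now let $p_j$ be the probability that a threshold algorithm accepts $v_j$. Take an order in which $v_{j+1}$ is accepted in step $i$, and exchange $v_j$ and $v_{j+1}$. The relative order of the first $i-1$ items does not change. The reference is worse than both exchanged items, so $v_j$ is now accepted in step $i$. This map is injective, hence $p_j\ge p_{j+1}$. Chebyshev's sum inequality gives $\sum_{j\le k}p_jv_j\ge (T/k)\OPT$.
\end{proof}

\begin{lemma}\label{lem:loss}
\begin{enumerate}
\item[(A)] A threshold algorithm has loss at most $\sqrt k+\frac1n\sum_i\E|q_i-k|$.
\item[(B)] Let $n\ge2k$. Suppose that the decision in step $i$ depends on $X_i$ only through its comparison with a number $q_i\in[0,n]$ determined by the past. Then the loss is at least $(\Lambda-\sqrt k)/2$, where
\[
\Lambda=\frac1n\sum_{i=1}^n\E\min\{|q_i-k|,k\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(A) Let $S$ be the set of marked steps. At most $|\Top\setminus S|+(|S|-k)^+\le|S\triangle\Top|$ top items are missed. Step $i$ belongs to $S\triangle G$ with probability $\E|q_i-k|/n$. Now use \eqref{eq:G}.

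(B) Let $S$ be the set of accepted steps. Since $|S|\le k$, at least $|S\triangle\Top|/2$ top items are missed. Given the past, the set of accepted values of $X_i$ is $\emptyset$, $[0,q_i)$, $(q_i,n]$ or $[0,n]$. Each of these differs from $[0,k]$ in measure at least $\min\{|q_i-k|,k\}$. Thus $\E|S\triangle G|\ge\Lambda$, and \eqref{eq:G} finishes the proof.
\end{proof}

\section{Analysis of TWO-REF}

We extend $X_1,\dots,X_n$ to an infinite independent sequence, so that every round is complete.

\subsection{A Single Round}

\begin{lemma}\label{lem:round}
Suppose that the reference has quantile $k+e$ at the start of a round and $k+e'$ at its end. Let $\lambda=n/w$. Given the past,
\[
\E[e'^2]\le\tfrac{33}{35}e^2+6\lambda k.
\]
\end{lemma}

\begin{proof}
Let $q=k+e$. The count $a$ has distribution $\Bin(w,q/n)$. Hence $\eta=D-e$ has mean zero and $\E\eta^2\le\lambda(k+|e|)$. We first condition on $D$.

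Suppose that a search takes place. Let $\sigma$ be the sign of $D$ and put $h=n/(L+1)$. Since $6n/|D|\ge6$, we have $|D|/7\le h\le|D|/6$.

Let $Y$ be the minimum of $\sigma(q-X)\bmod n$ over the $L$ quantiles $X$ read in the search. This is the minimum of $L$ independent uniform variables on $[0,n]$, so $\E Y=h$ and $\E Y^2\le2h^2$. Let $d=q$ if $\sigma=1$, and $d=n-q$ otherwise. A candidate exists exactly when $Y\le d$. Therefore $e'=e-\sigma Y'$, where $Y'=Y\mathbf 1[Y\le d]$.

If $\sigma e\le0$, we use $\E Y'\le h$. If $\sigma e>0$, then $d\ge|e|$, and so $\E Y'\ge h-\E Y^2/d\ge h-2h^2/|e|$. In both cases,
\begin{align*}
\E[e'^2\mid D]-e^2&\le-2\sigma eh+6h^2\le-|D|h+2|\eta|h\\
&\le-\frac{D^2}{7}+\frac{|\eta||D|}{3}\le-\frac{D^2}{14}+\frac7{18}\eta^2.
\end{align*}

If there is no search, then $e'=e$ and $|D|<6\lambda$. In this case $e'^2-e^2\le-D^2/14+3\lambda^2$.

We now average over $D$ and use $\E D^2=e^2+\E\eta^2$. This gives
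\[
\E[e'^2]\le\frac{13}{14}e^2+\frac{\lambda(k+|e|)}3+3\lambda^2.
\]
The claim follows from $\lambda|e|/3\le e^2/70+2\lambda^2$ and $\lambda\le k$.
\end{proof}

\subsection{Competitive Ratio}

\begin{lemma}\label{lem:track}
For \textsc{two-ref} and every $i\le n+1$,
\[
\|u_i-k\|\le\|q_i-k\|\le400\sqrt{kn/i}.
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:level}. Let $w_0=\lceil n/k\rceil\le2n/k$. For $i\le w_0$ we have $q_i=0$, and the second inequality is clear.

\emph{Phase $p\ge0$} consists of the $24$ rounds with $w=2^pw_0$. In this phase $\lambda\le k2^{-p}$. Let $a_p$ be the expectation of $e^2$ at its start. The first reference is the minimum of $w_0$ quantiles, so $a_0\le3k^2$. Since $(33/35)^{24}<1/4$, Lemma~\ref{lem:round} gives
\[
a_{p+1}\le a_p/4+144k^22^{-p}.
\]
By induction, $a_p\le576k^22^{-p}$. At the start of each round of phase $p$, we therefore have $\E e^2\le720k^22^{-p}$.

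The rounds occupy fixed sets of steps. A step $i$ in phase $p$ satisfies $i\le96\cdot2^pw_0\le192\cdot2^pn/k$. Hence $\E(q_i-k)^2\le720\cdot192\cdot kn/i\le400^2kn/i$.
\end{proof}

\begin{theorem}\label{thm:tworef}
For all $n\ge k$, \textsc{two-ref} has competitive ratio $1-O(1/\sqrt k)$. It uses two registers and $O(1)$ words. The rank of its final reference differs from $k$ by $O(\sqrt k)$ in expectation.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:loss}(A) and \ref{lem:track}, the loss is at most
\[
\sqrt k+\frac{400}{n}\sum_{i=1}^n\sqrt{kn/i}\le801\sqrt k.
\]
Lemma~\ref{lem:ratio} gives the ratio. The final reference has rank $u_{n+1}(n+1)/n$, so the last claim also follows from Lemma~\ref{lem:track}.
\end{proof}

\section{Analysis of STEER}

Let $T^*$ be the maximum of $T$ over all ordinal algorithms for the given $n$ and $k$. We first show that little is lost if the level stays close to $k$ and changes only between blocks. We then show that two registers can follow any such sequence of levels.

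Throughout this section we fix $t_0$, $\delta=1/m$ and an integer $M\ge1$. We let $k\to\infty$ and assume that $n\ge k^2/2$ is a multiple of $m$. Constants in $O(\cdot)$ are absolute. The terms $O_*(\cdot)$ and $o(\cdot)$ may depend on $t_0,\delta,M$, but are uniform in $n$. The blocks are $B_1,\dots,B_m$, and we put
\[
I_j=\begin{cases}\{k\}&\text{if }j\le t_0m,\\ [k-M\sqrt k,\;k+M\sqrt k]&\text{otherwise.}\end{cases}
\]

\subsection{Block Rules}

A \emph{marking rule} $u$ chooses $u_i\in[0,n]$ as a function of $\rho_1,\dots,\rho_{i-1}$ and marks item $i$ if $\rho_i\le u_i$. It has no memory restriction. Let $N(u)$ be its number of marks, and define its \emph{score}
\[
J(u)=\E\Big[\frac1n\sum_{i=1}^ng_i(u_i)-(N(u)-k)^+\Big].
\]
By Fact~\ref{fact:g}(C), a threshold algorithm with levels $u$ satisfies $T\ge J(u)$.

Conversely, some marking rule $u^*$ has $J(u^*)=T^*$. Indeed, given $\rho_1,\dots,\rho_i$, item $i$ is a top item with a probability that depends only on $i$ and $\rho_i$ and is nonincreasing in $\rho_i$. The scaled ranks are independent. Backward induction over the step and the number of accepted items thus yields an optimal algorithm that applies a threshold to $\rho_i$. We set this threshold to zero once $k$ items have been accepted.

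A \emph{block rule} is a marking rule that uses a single level from $I_j$ throughout $B_j$, chosen at the start of the block.

\begin{lemma}\label{lem:block}
There is a block rule $v$ with
\[
J(v)\ge T^*-\Big(2\sqrt{t_0}+\frac1{4t_0M}+2\sqrt\delta+\delta M\Big)\sqrt k-o(\sqrt k).
\]
\end{lemma}

\begin{proof}
We modify $u^*$ in two steps. All rules are run on the same scaled ranks.

\paragraph{Restricting the range.}
For $i\in B_j$, let $\bar u_i$ be the point of $I_j$ closest to $u_i^*$. Considering separately the cases that $u_i^*$ lies above and below $I_j$, we obtain
\[
g_i(\bar u_i)-g_i(u_i^*)\ge(\bar u_i-u_i^*)^+-\E\operatorname{dist}(K_i,I_j).
\]
The expected number of items marked by $\bar u$ but not by $u^*$ is $\frac1n\sum_i\E(\bar u_i-u_i^*)^+$. Hence the score falls by at most $\frac1n\sum_j\sum_{i\in B_j}\E\operatorname{dist}(K_i,I_j)$.

By Fact~\ref{fact:g}(A), the steps $i\le t_0n$ contribute at most $2\sqrt{kt_0}$ to this sum. The remaining steps contribute at most $\sqrt k/(4t_0M)$, because $(|z|-y)^+\le z^2/(4y)$ for $y>0$.

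\paragraph{Averaging with a delay.}
Let $v$ equal $k$ on $B_1$. On $B_{j+1}$, let it equal the average of $\bar u$ over $B_j$. This is a block rule. By Fact~\ref{fact:g}(B),
\[
\sum_{i\in B_{j+1}}g_i(v_i)\ge\sum_{i\in B_j}g_{j\delta n}(\bar u_i)\ge\sum_{i\in B_j}g_i(\bar u_i).
\]
Two blocks are left unmatched. The last block of $\bar u$ contributes at most $\delta k$ to the first term of the score. The first block of $v$ contributes at least $\delta k-2\sqrt{k\delta}$. So this term falls by at most $2\sqrt{k\delta}$.

For the second term, write $N(v)-N(\bar u)$ as $\frac1n\sum_i(v_i-\bar u_i)$ plus a martingale. The sum telescopes over the blocks and has absolute value at most $\delta M\sqrt k$. The martingale has variance at most $\frac1n\sum_i\E|v_i-\bar u_i|\le2M\sqrt k$. Therefore
\[
\E|N(v)-N(\bar u)|\le\delta M\sqrt k+\sqrt{2M}\,k^{1/4},
\]
which proves the lemma.
\end{proof}

\subsection{The Table}\label{sec:table}

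The best block rule is given by a dynamic program over the number $c$ of marks. Put $W_m(c)=-(c-k)^+$ and
\[
Q_j(c,u)=\frac1n\sum_{i\in B_j}g_i(u)+\E\,W_j\big(c+\Bin(\delta n,u/n)\big),\qquad
W_{j-1}(c)=\max_{u\in I_j}Q_j(c,u).
\]
Every block rule has score at most $W_0(0)$. By backward induction, $W_j$ and $Q_j$ are $1$-Lipschitz in $c$. Coupling the binomial variables shows that $Q_j$ is $2\delta$-Lipschitz in $u$.

For $j>t_0m$, call $c$ \emph{regular} if $|c-(j-1)\delta k|\le\sqrt k/\delta$. For each regular multiple $c'$ of $\lceil\delta^2\sqrt k\rceil$, the table stores an integer of $I_j$ within distance one of a maximizer of $Q_j(c',\cdot)$. It has $O(\delta^{-4})$ entries and depends only on $n$, $k$ and the parameters.

With $c$ marks, \textsc{steer} takes as $U_j$ the entry of the nearest such $c'$. For $j\le t_0m$ we put $U_j=k$. The Lipschitz bounds give
\begin{equation}\label{eq:gap}
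W_{j-1}(c)-Q_j(c,U_j)\le\begin{cases}0&\text{if }j\le t_0m,\\ 2\delta^2\sqrt k+4&\text{if $c$ is regular,}\\ 4\delta M\sqrt k&\text{always.}\end{cases}
\end{equation}

\subsection{Following the Target Levels}

The algorithm cannot observe how many earlier items a search jumps over. However, the distribution of this number is known.

\begin{lemma}\label{lem:search}
Suppose that a search of length $L$ starts after $i$ items, of which the reference is the $s$-th best. Let $A$ be the number of marks during the search. Write the rank of the resulting reference among all $i+L$ items as $s+A+\Delta$. There is an integer random variable $Y\ge1$ with the following properties.
\begin{enumerate}
\item[(A)] Given the order of the first $i$ items, $\E Y=1+\frac i{L+1}$ and $\E Y^2\le2(1+i/L)^2$.
\item[(B)] Always $|\Delta|\le Y$. If $Y\le\min\{s,i+1-s\}$, then $\Delta=Y$ on the worse side and $\Delta=-Y$ on the better side.
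\end{enumerate}
\end{lemma}

\begin{proof}
The first $i$ items define $i+1$ gaps. The numbers of new items in these gaps form a uniformly random composition of $L$ into $i+1$ nonnegative parts. Arrange the gaps in a cycle and number them $1,2,\dots$, starting next to the reference and moving in the direction of the search. Let $Y$ be the number of the first nonempty gap.

There are $s$ gaps on the better side and $i+1-s$ on the worse side. If gap $Y$ is reached before wrapping around, the candidate lies in it and $|\Delta|=Y$. Otherwise there is no candidate and $\Delta=0$. This proves (B).

For $0\le y\le i$,
\[
\Pr[Y>y]=\binom{i-y+L}{L}\Big/\binom{i+L}{L}\le\Big(\frac i{i+L}\Big)^y.
\]
Summing the exact expression gives $\E Y=(i+L+1)/(L+1)$. The inequality shows that $Y$ is dominated by a geometric variable of mean $1+i/L$, which bounds the second moment.
\end{proof}

\begin{lemma}\label{lem:follow}
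The levels of \textsc{steer} satisfy
\[
\frac1n\sum_{j=1}^m\sum_{i\in B_j}\E|u_i-U_j|\le O\big(\sqrt{t_0}\ln(e/t_0)\big)\sqrt k+o(\sqrt k).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:track}, the first $t_0n$ steps contribute at most $800\sqrt{kt_0}$.

Consider a later block $B_j$. It starts after $i=tn$ items, where $t\ge t_0$. Let $s$, $\hat s$ and $u=ns/(i+1)$ be the true rank of the reference, its estimate and its level at that moment. For the first of these blocks, Lemma~\ref{lem:track} gives
\begin{equation}\label{eq:start}
\|u-k\|\le400\sqrt{k/t_0},\qquad\|s-\hat s\|\le400\sqrt{kt_0}+O_*(1).
\end{equation}

\paragraph{The searches.}
The searches of the block, if any, take $bL=O(nk^{-3/20})$ steps. For large $k$ this is less than $\delta n$, and hence less than $i$. Let $S$ and $\Delta$ be the sums of their variables $Y$ and $\Delta$ from Lemma~\ref{lem:search}. Both are zero if there is no search.

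Condition on the history before the block, and suppose that searches take place. Each starts after $i(1+O_*(k^{-3/20}))$ items, and
\[
|D|-\frac{2D^2}{bi}\le\frac{bi}{L+1}\le|D|.
\]
By Lemma~\ref{lem:search}(A), the variables $Y$ are uncorrelated, and each has second moment at most $2(1+2|D|/b)^2$. It follows that
\begin{equation}\label{eq:S}
\E S^2=O(D^2+b^2),\qquad\E\big|S-|D|\big|=O_*\big(b+|D|k^{-1/16}+D^2/n\big).
\end{equation}

\paragraph{The level between replacements.}
In step $i'$, the rank of the reference grows by one with conditional probability $u_{i'}/n$. By the definition of the level, the resulting change of the level has conditional mean zero. Its conditional variance is at most $u_{i'}/(nt^2)$. Let $Z_{i'}$ be the sum of these changes from the start of the block up to step $i'$. Replacements of the reference change the level by at most $S/t$ in total. Thus, without conditioning,
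\begin{equation}\label{eq:Z}
|u_{i'}-u-Z_{i'}|\le S/t,\qquad\E Z_{i'}^2\le\frac{\delta}{t^2}\big(\E u+\E S/t\big).
\end{equation}

\paragraph{A coarse bound.}
We claim that $\|u-k\|$ and $\|s-\hat s\|$ are $O_*(\sqrt k)$ at the start of every block. This holds initially by \eqref{eq:start}. Suppose that it holds for $B_j$.

Since $s=tu+u/n$ and $|U_j-k|\le M\sqrt k$, we have $\|D\|=O_*(\sqrt k)$. By \eqref{eq:S} and \eqref{eq:Z}, the norms $\|S\|$ and $\|u_{i'}-k\|$ are $O_*(\sqrt k)$ throughout the block and at its end. A mark increases both the rank and its estimate by one. So their difference changes by $\Delta-D$ if searches take place, and by zero otherwise. As $|\Delta|\le S$, the claim holds for the next block. There are only $m$ blocks, so it holds for all of them.

\paragraph{A precise bound.}
A search reduces the number of items on either side of the reference by at most its value $Y$. Hence, if $S\le\min\{s,i+1-s\}$, the condition in Lemma~\ref{lem:search}(B) holds for every search of the block. In that case $\Delta=\operatorname{sign}(D)\,S$.

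By the coarse bound and Chebyshev's inequality, the condition on $S$ fails with probability $O_*(1/k)$. By Cauchy--Schwarz, this event contributes $O_*(1)$ to $\E S$. Together with \eqref{eq:S}, and with $|D|<k^{2/5}$ in the case without searches, we obtain
\[
\E|\Delta-D|=o(\sqrt k).
\]
Consequently, $\E|s-\hat s|\le400\sqrt{kt_0}+o(\sqrt k)$ at the start of every block.

A replacement multiplies its change of rank by $1/t+O_*(k^{-3/20})$ when converted to a level. Also, $tU_j=\hat s+D+O(1)$ and $u=s/t-u/i$. For a step $i'\in B_j$ after the searches, this gives
\[
u_{i'}-U_j=\frac{s-\hat s}{t}+\frac{\Delta-D}{t}+Z_{i'}+O_*\big(1+u/n+Sk^{-3/20}\big).
\]
By \eqref{eq:Z} and the coarse bound, $\E|Z_{i'}|\le\sqrt{\delta k}/t+o(\sqrt k)$. Since $\delta\le t_0$, we conclude that
\[
\E|u_{i'}-U_j|\le\frac{401\sqrt{kt_0}}t+o(\sqrt k)
\]
for all but the first $O(nk^{-3/20})$ steps of the block. Those first steps contribute $o(\sqrt k)$ by the coarse bound. Finally, the sum of $\delta/t$ over the blocks is at most $\ln(e/t_0)$.
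\end{proof}

\subsection{Competitive Ratio}

\begin{theorem}\label{thm:steer}
For every $\varepsilon>0$ there is a $k_0$ such that the following holds for all $k\ge k_0$ and $n\ge k^2$. With suitable parameters, the competitive ratio of \textsc{steer} is at least that of every ordinal algorithm minus $\varepsilon/\sqrt k$. The algorithm is deterministic. It uses two registers, $O(1)$ counters, and a read-only table whose number of words is bounded in terms of $\varepsilon$ alone.
\end{theorem}

\begin{proof}
Assume first that $m$ divides $n$. Let $u$ be the levels of \textsc{steer}, and let $c_j$ be its number of marks after block $j$. We compare its behavior in $B_j$ with marking at the constant level $U_j$. Since $g_i$ and $W_j$ are $1$-Lipschitz,
\[
\E\Big[\frac1n\sum_{i\in B_j}g_i(u_i)+W_j(c_j)\Big]\ge\E\,Q_j(c_{j-1},U_j)-\frac2n\sum_{i\in B_j}\E|u_i-U_j|.
\]
Summing over $j$ yields
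\begin{equation}\label{eq:telescope}
J(u)\ge W_0(0)-\sum_j\E\big[W_{j-1}(c_{j-1})-Q_j(c_{j-1},U_j)\big]-\frac2n\sum_j\sum_{i\in B_j}\E|u_i-U_j|.
\end{equation}

By Lemma~\ref{lem:follow}, $\frac1n\sum_i\E|u_i-k|=O(M\sqrt k)$ for large $k$. The difference between $c_{j-1}$ and $\frac1n\sum_{i\le(j-1)\delta n}u_i$ is a martingale of variance $O(k)$. Hence $\E|c_{j-1}-(j-1)\delta k|=O(M\sqrt k)$. By Markov's inequality, $c_{j-1}$ fails to be regular with probability $O(\delta M)$. So by \eqref{eq:gap}, the first sum in \eqref{eq:telescope} is at most $O(\delta M^2)\sqrt k+O(m)$.

Lemmas~\ref{lem:block} and \ref{lem:follow} now give
\[
T\ge J(u)\ge T^*-O\Big(\sqrt{t_0}\ln\frac e{t_0}+\frac1{t_0M}+\delta M^2\Big)\sqrt k-o(\sqrt k).
\]
Choose $1/t_0$ to be a large integer, then $M$ large, and then $m$ to be a large multiple of $1/t_0$. For large $k$ we obtain $T\ge T^*-\varepsilon\sqrt k/2$.

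For general $n$, run the algorithm on the first $n'=m\lfloor n/m\rfloor$ items and reject the rest. The rest contains at most $mk/n$ top items in expectation. So the optimum $T^*$ for $n$ items exceeds that for $n'$ items by at most $mk/n$, and our algorithm loses at most another $mk/n$. Lemma~\ref{lem:ratio} completes the proof.
\end{proof}

\section{Lower Bounds for a Single Reference}

We now show that the second register is necessary. With one register, an algorithm cannot move to an item close to the stored one. It can only draw a new item from one side and test it. Rejecting the unsuitable items takes time, and each scale of their distance from $k$ adds the same amount to the loss.

\subsection{Counting Writes}

Fix a one-register algorithm, with $n\ge4k$ and $k$ large. Its loss is an average over its random bits, so we may assume that it is deterministic. Let $q_i$ be the quantile in the register when item $i$ arrives. We represent the initially empty register by $q_1=n$. Erasing the register gives no advantage, as its content can be ignored. Define $\Lambda$ as in Lemma~\ref{lem:loss}(B).

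A \emph{write} is a step in which the arriving item is stored. Condition on $X_1,\dots,X_{i-1}$ and on the comparison in step $i$. This determines whether step $i$ is a write, and $X_i$ is then uniform on an interval $I$, which is $[0,q_i)$ or $(q_i,n]$.

\begin{lemma}\label{lem:writes}
For $0<a\le k/10$, let $\nu(a)$ be the expected number of writes of a quantile in $[k-a,k+a]$. Then $\nu(a)\le27\Lambda a/k$.
\end{lemma}

\begin{proof}
Call step $i$ \emph{far} if $|q_i-k|>k/10$, and \emph{near} otherwise. The expected number of far steps is at most $10\Lambda n/k$. In each of them, $X_i\in[k-a,k+a]$ with probability $2a/n$.

For a write in a near step, $|I|\ge0.9k$. The new quantile thus lies in $[k-a,k+a]$ with probability at most $20a/(9k)$. Every stored item is overwritten at most once, so the expected number of writes in near steps is at most $\nu(k/10)$. Hence
\[
\nu(a)\le\frac{20\Lambda a}{k}+\frac{20a}{9k}\,\nu(k/10).
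\]
Taking $a=k/10$ gives $\nu(k/10)\le3\Lambda$. Substituting this bound proves the lemma.
\end{proof}

The \emph{tenure} $\ell$ of a write is the number of later steps that begin with the written item in the register. Put
\[
\theta=\sqrt{k\ln k},\qquad F=[k-\theta,k+\theta],\qquad\ell_0=nk^{-1/4}.
\]
A write is \emph{successful} if the new quantile lies in $F$, the old quantile is at distance more than $2k^{0.9}$ from $k$, and $\ell\ge\ell_0$.

\begin{lemma}\label{lem:success}
If $\Lambda\le\theta/4$, the expected number of successful writes is at least $1/2$.
\end{lemma}

\begin{proof}
By Markov's inequality, $q_i\in F$ in at least $3n/4$ steps in expectation. By Lemma~\ref{lem:writes}, $\nu(\theta)\le7\ln k$. So tenures shorter than $\ell_0$ account for $o(n)$ of these steps. No tenure exceeds $n$. Hence, in expectation, at least $3/4-o(1)$ writes into $F$ have $\ell\ge\ell_0$.

The expected number of writes into $F$ whose old quantile is within $2k^{0.9}$ of $k$ is at most
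\[
\nu(2k^{0.9})\cdot\frac{20\theta}{9k}=O(k^{-0.1}\ln k).
\]
Subtracting these writes proves the claim.
\end{proof}

\subsection{The Cost of Testing}

Fix a write and the history that leads to it. If the new quantile is $x$, the following comparisons are independent trials with success probability $x/n$, until the next write. The algorithm sees nothing else. So the event $\ell\ge\tau$ is a function of the first $\tau-1$ trials, and this function does not depend on $x$. We write $\Pr_x$ and $\E_x$ for probability and expectation given $x$.

\begin{lemma}\label{lem:measure}
Let $x\in F$, $k^{0.7}\le y\le k^{0.9}$ and $\tau=\lceil nk/y^2\rceil$. Then
\[
\Pr_{x+y}[\ell\ge\tau]+\Pr_{x-y}[\ell\ge\tau]\ge\tfrac1{11}\Pr_x[\ell\ge\tau].
\]
\end{lemma}

\begin{proof}
Consider an outcome of $\tau'=\tau-1\le nk/y^2$ trials with $a$ successes. Its likelihood ratios under $x\pm y$ relative to $x$ are
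\[
L_\pm=\Big(1\pm\frac yx\Big)^a\Big(1\mp\frac y{n-x}\Big)^{\tau'-a}.
\]
It suffices to show that $L_++L_-\ge1/11$.

If $a\ge\tau'(x+y)/n$, the likelihood is nondecreasing between $x$ and $x+y$, so $L_+\ge1$. Otherwise,
\[
\frac{ay^2}{x^2}\le\frac{k(x+y)}{x^2}\le2,\qquad\frac{\tau'y^2}{(n-x)^2}\le\frac{4k}{n}\le1.
\]
Using $1-z\ge e^{-2z}$ for $0\le z\le1/2$, we get $L_+L_-\ge e^{-6}$. Thus $L_++L_-\ge2e^{-3}\ge1/11$.
\end{proof}

\subsection{Competitive Ratio}

\begin{theorem}\label{thm:lower}
For $n\ge4k$ and sufficiently large $k$, every one-register algorithm has competitive ratio at most $1-\Omega(\sqrt{\log k/k})$. This holds for randomized algorithms with any number of words.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:ratio} and \ref{lem:loss}(B), it suffices to show that $\Lambda\ge\theta/440$. We may assume that $\Lambda\le\theta/4$.

Define the \emph{cost} of a write of quantile $z$ as $\frac\ell n\min\{|z-k|,k\}$. The expected total cost of all writes is at most $\Lambda$.

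Condition on the history leading to a write that has a positive probability of being successful. The old quantile is at distance more than $2k^{0.9}$ from $k$, and $I$ meets $F$. Therefore $I$ contains $[k-2k^{0.9},k+2k^{0.9}]$.

Fix $x\in F$. For $k^{0.7}\le y\le k^{0.9}$, both points $x\pm y$ lie in $I$, at distance at least $y/2$ from $k$. Moreover, $\lceil nk/y^2\rceil\le\ell_0$. By Lemma~\ref{lem:measure}, the expected cost of the write is at least
\begin{align*}
\frac1{|I|}\int_{k^{0.7}}^{k^{0.9}}\frac y{2n}\big(\E_{x+y}\ell+\E_{x-y}\ell\big)\,dy
&\ge\frac{\Pr_x[\ell\ge\ell_0]}{11|I|}\int_{k^{0.7}}^{k^{0.9}}\frac y{2n}\cdot\frac{nk}{y^2}\,dy\\
&=\frac{\theta^2}{110|I|}\Pr_x[\ell\ge\ell_0].
\end{align*}
The write is successful with probability $\frac1{|I|}\int_F\Pr_x[\ell\ge\ell_0]\,dx$. Averaging the bound over $x\in F$ shows that the expected cost is at least $\theta/220$ times this probability. Summing over all steps and applying Lemma~\ref{lem:success}, we obtain $\Lambda\ge\theta/440$.
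\end{proof}

\subsection{A Fixed Reference}

The algorithm \textsc{single-ref} \cite{al} rejects the first $cn$ items. It then accepts the first $k$ items that beat the $r$-th best item of this sample. It is not covered by Theorem~\ref{thm:lower}, since it stores $r$ items while sampling.

\begin{proposition}\label{prop:static}
For $n\ge4k$ and large $k$, the best competitive ratio of \textsc{single-ref} is $1-\Theta(k^{-1/3})$. Every optimal choice of parameters has $c=\Theta(k^{-1/3})$.
\end{proposition}

\begin{proof}
Let $q$ be the quantile of the reference. Take $r=\lceil k^{2/3}\rceil$ and $cn=\lceil rn/k\rceil-1$. The formulas for uniform order statistics give $|\E q-k|\le k/r$ and $\mathbf{Var}\,q\le k^2/r$. By Lemma~\ref{lem:loss}(A), the loss is at most $\sqrt k+ck+\E|q-k|=O(k^{2/3})$.

For arbitrary parameters, Lemma~\ref{lem:loss}(B) applies with
\[
\Lambda=ck+(1-c)\,\E\min\{|q-k|,k\}.
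\]
The density of $q$ at $x$ is $c\cdot\Pr[\Bin(cn-1,x/n)=r-1]$. A binomial variable of variance $V$ takes each value with probability $O((1+V)^{-1/2})$. So this density is $O(\sqrt{c/k})$ on $[k/2,2k]$. It follows that
\[
\Lambda=\Omega\big(ck+\min\{k,\sqrt{k/c}\}\big).
\]
The right-hand side is always $\Omega(k^{2/3})$, and it is $O(k^{2/3})$ only if $c=\Theta(k^{-1/3})$. Lemma~\ref{lem:ratio} completes the proof.
\end{proof}

\section{Conclusion and Future Work}

For large $k$, a reference item and one candidate are as good as the whole history for ordinal algorithms, up to $\varepsilon/\sqrt k$ in the competitive ratio. With one stored item, even the order $1/\sqrt k$ is out of reach.

Several questions remain. We have no matching upper bound for one register. Our constants are large, and we do not know how close two registers can come to the optimum for small $k$. It is also open whether a constant number of words suffices to approach the leading constant of algorithms that use numerical values. Finally, it would be interesting to know how many items an optimal matroid secretary algorithm has to store.

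\begin{thebibliography}{99}
\bibitem{abdi} H. Abdi, K. Banihashem, M. Hajiaghayi, Z. Huang, D. Mittal, and S. Singla. As easy as rank one: Optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869, 2026.
\bibitem{ad} S. Agrawal and N. R. Devanur. Fast algorithms for online stochastic convex programming. In \emph{Proc.\ SODA}, 2015.
\bibitem{al} S. Albers and L. Ladewig. New results for the $k$-secretary problem. arXiv:2012.00488, 2020.
\bibitem{bikk} M. Babaioff, N. Immorlica, D. Kempe, and R. Kleinberg. A knapsack secretary problem with applications. In \emph{Proc.\ APPROX}, 2007.
\bibitem{bjs} N. Buchbinder, K. Jain, and M. Singh. Secretary problems via linear programming. \emph{Mathematics of Operations Research}, 39(1), 2014.
\bibitem{ccj} T.-H. H. Chan, F. Chen, and S. H.-C. Jiang. Revealing optimal thresholds for generalized secretary problem via continuous LP. In \emph{Proc.\ SODA}, 2015.
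\bibitem{ck} K. Chandrasekaran and R. Karp. Finding a most biased coin with fewest flips. In \emph{Proc.\ COLT}, 2014.
\bibitem{dynkin} E. B. Dynkin. The optimum choice of the instant for stopping a Markov process. \emph{Soviet Mathematics Doklady}, 4, 1963.
\bibitem{gm} S. Guha and A. McGregor. Stream order and order statistics: Quantile estimation in random-order streams. \emph{SIAM Journal on Computing}, 38(5), 2009.
\bibitem{huang} Z. Huang. Settling the matroid secretary problem. arXiv:2609.30421, 2026.
\bibitem{kleinberg} R. Kleinberg. A multiple-choice secretary algorithm with applications to online auctions. In \emph{Proc.\ SODA}, 2005.
\bibitem{lindley} D. V. Lindley. Dynamic programming and decision theory. \emph{Applied Statistics}, 10(1), 1961.
\bibitem{mv} A. McGregor and P. Valiant. The shifting sands algorithm. In \emph{Proc.\ SODA}, 2012.
\bibitem{mp} J. I. Munro and M. S. Paterson. Selection and sorting with limited storage. \emph{Theoretical Computer Science}, 12, 1980.
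\bibitem{qz} M. Qiao and W. Zhang. Optimal $k$-secretary with logarithmic memory. arXiv:2502.09834, 2025.
\bibitem{rm} H. Robbins and S. Monro. A stochastic approximation method. \emph{Annals of Mathematical Statistics}, 22(3), 1951.
\bibitem{singla} S. Singla. The matroid secretary conjecture is true. arXiv:2609.14555, 2026.
\end{thebibliography}

\end{document}
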